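# Exact stability criteria for traveling wave states of non-locally coupled phase oscillators with propagation delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact linear stability criteria for traveling waves in a continuum of identical phase oscillators whose coupling is delayed in proportion to distance. The crossings of two plane curves determine the number of growing eigenvalues in every non-uniform mode, for arbitrary kernel, coupling function and delay. On the infinite line, an inequality from conformal mapping shows that every stable wave obeys $(\partial\omega/\partial\Omega)^2-\tau^2(\partial\omega/\partial K)^2>1$, where $\omega(\Omega,K)$ is the dispersion relation and $1/\tau$ is the signal speed. This proves on the line, in a stronger form, a heuristic necessary condition of Sethia and Sen. For their ring model we obtain the long-delay stability diagram in closed form, for every value of the non-locality parameter. When $\omega\ge0.91$, the stable waves fill a single band $|\Omega\tau-\pi k|<\delta_*$ that is independent of $\omega$, and their number grows linearly with $\tau$ at an explicit rate.

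## I. INTRODUCTION

The Kuramoto model [1] becomes a model of an extended medium once its coupling weakens with distance and its signals travel at a finite speed. Traveling waves then compete with synchrony. Their stability is governed by infinitely many transcendental equations, one for each spatial mode of the perturbation.

Crook et al. [2] avoided this difficulty on the infinite line by replacing the delays with phase shifts. Zanette [3] retained the delays on a uniformly coupled ring, and obtained numerical results and small-delay approximations. Sethia, Sen and Atay [4] treated synchrony on a ring with an exponential kernel. Sethia and Sen [5], whose work is closest to ours, computed the stability diagram of the waves with winding numbers $k=1,2,3$ in that model. They found forbidden regions in which no such phase-locked state is stable, and they proposed a heuristic necessary condition for stability. They considered an analytic sufficient condition out of reach, because the instability is oscillatory. Laing [6] later studied waves in heterogeneous arrays with delays. An et al. [7] also analyzed twisted states with distance-dependent delays; the full text of that paper was not available to us for a detailed comparison. Jolly et al. [8] recently derived mode-by-mode eigenvalue equations for finite rings and evaluated them numerically. We know of no proof of the heuristic condition for waves, and of no closed form for the long-delay stability diagram.

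In this paper we use the fact that the eigenvalue equation separates into contributions from right-moving and left-moving signals. This gives an exact criterion for all non-uniform modes at once, together with a sufficient condition for stability (result A). It also turns stability on the line into a problem about non-overlapping domains, from which we derive a sharpened form of the heuristic condition (result B). We then determine the stability diagram of the ring of Ref. [5] at long delays (result C). All results concern linear stability and are obtained analytically.

## II. MODEL SYSTEM AND ITS TRAVELING WAVE STATES

We consider

$$\frac{\partial\phi(x,t)}{\partial t}=\omega-\int G(z)\,h\big[\phi(x,t)-\phi(x-z,t-\tau|z|)\big]\,dz .\tag{1}$$

Here $\tau>0$, the coupling function $h$ is $2\pi$-periodic and continuously differentiable, and $G$ is an even integrable kernel. On the *line*, $G$ is assumed to decay at least exponentially. On the *ring*, $x$ has period 2 and $|z|\le1$. The model of Ref. [5], where $\tau$ is called $\tau_m$, is the ring with

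$$h=\sin,\qquad G(z)=G_0e^{-\kappa|z|},\qquad G_0=\frac{\kappa}{2(1-e^{-\kappa})}.\tag{2}$$

The value $\kappa=0$, with $G_0=1/2$, is the global coupling of Ref. [3].

By a phase-locked state we mean a solution $\phi=\Omega t+Kx$. On the ring $K=\pi k$ with $k$ an integer. Such a state satisfies the dispersion relation

$$\omega=\Omega+\int G(z)\,h(\Omega\tau|z|+Kz)\,dz .\tag{3}$$

We define $W(z)=G(z)h'(\Omega\tau|z|+Kz)$ and

$$W_0=\int W\,dz,\qquad I=\int|z|W\,dz,\qquad J=\int zW\,dz ,\tag{4}$$

so that $\partial\omega/\partial\Omega=1+\tau I$ and $\partial\omega/\partial K=J$. The heuristic condition of Ref. [5], written there as $H'<0$, states that a stable wave has $I>0$.

## III. STABILITY OF THE PHASE-LOCKED STATES

Perturbations proportional to $e^{\lambda t+iqx}$ obey

$$f(\lambda,q)\equiv\lambda+\int W(z)\big(1-e^{-\lambda\tau|z|-iqz}\big)\,dz=0 .\tag{5}$$

The wave number $q$ is any real number on the line, and $q=\pi n$ with integer $n$ on the ring. A wave is *unstable* if some root has $\operatorname{Re}\lambda>0$. It is *stable* if all roots have $\operatorname{Re}\lambda<0$, apart from a simple root $\lambda=0$ at $q=0$.

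Roots with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le2\int|W|$. For such $\lambda$, the Riemann–Lebesgue lemma gives $f\to\lambda+W_0$ uniformly as $|q|\to\infty$. Hence $W_0<0$ implies instability, while $W_0>0$ implies that all sufficiently short waves are damped.

Splitting the integral at $z=0$, we set

$$P_\pm(s)=s+2\tau\int_0^\infty W(\pm z)(1-e^{-sz})\,dz .\tag{6}$$

Then

$$2\tau f=P_+(s_+)+P_-(s_-),\qquad s_\pm=\lambda\tau\pm iq .\tag{7}$$

The functions $P_\pm$ do not depend on $q$. They are analytic on the closure of the half-plane $\mathbb C_+=\{\operatorname{Re}s>0\}$, where $P_\pm(s)-s$ is bounded. They are real for real $s$ and vanish at $s=0$.

### A. An exact criterion

Introduce the domains $A_+=P_+(\mathbb C_+)$ and $A_-=-P_-(\mathbb C_+)$. Their boundaries lie on the curves $P_+(iy)$ and $-P_-(iy)$, with $y$ real. A *crossing* of these curves is a real pair $(y_+,y_-)$ with

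$$P_+(iy_+)=-P_-(iy_-).\tag{8}$$

The pair $(0,0)$ is always a crossing. To each crossing we attach a label and a sign,

$$q_j=\tfrac12(y_+-y_-),\qquad \chi_j=\operatorname{sgn}\operatorname{Im}\big[\overline{P_+'(iy_+)}\,P_-'(iy_-)\big],$$

and we call it transversal if $\chi_j\neq0$.

**Result A.**

*(a) A wave on the line has no growing mode if and only if $A_+$ and $A_-$ are disjoint.*

*(b) Let $W_0>0$. If $(0,0)$ is the only crossing, the wave is stable on the line and on the ring. If there is a transversal crossing, it is unstable on the line.*

*(c) Let $W_0>0$, and suppose that $q>0$ is not a label and that all crossings with $q_j>q$ are transversal. The number of roots of Eq. (5) in $\mathbb C_+$ is then*

$$m(q)=\sum_{q_j>q}\chi_j .\tag{9}$$

On the ring, the modes $n$ and $-n$ have conjugate spectra. Provided the crossings with $q_j>\pi$ are transversal, all modes $n\ne0$ are therefore damped exactly when no label is a positive multiple of $\pi$ and the sum (9) vanishes at $q=\pi,2\pi,\dots$. These are the modes tested numerically in Ref. [5].

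To prove (a), note that disjointness excludes growing modes by Eq. (7). Conversely, the absence of growing modes means that $P_+(s_+)+P_-(s_-)\neq0$ whenever $\operatorname{Re}s_+=\operatorname{Re}s_->0$. We remove the restriction to equal real parts by a continuation argument, of the kind used for two-dimensional filters [9].

Fix $s_-$ and count the zeros $s_+$ with $\operatorname{Re}s_+>\operatorname{Re}s_-$. They are bounded, locally uniformly in $s_-$, and none lies on the boundary line. Their number is therefore independent of $s_-\in\mathbb C_+$. It is zero for large real $s_-$, because $P_\pm-s$ is bounded. Exchanging $s_+$ and $s_-$ completes the proof.

For (b) and (c), observe that when both $|s_\pm|$ are large and $\operatorname{Re}s_\pm\ge0$,

$$\operatorname{Re}[P_+(s_+)+P_-(s_-)]\ge2\tau W_0-o(1)>0 .$$

Thus the intersection of the closures of $A_+$ and $A_-$ is bounded, and so is the set of crossings.

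Suppose that $(0,0)$ is the only crossing. Each half-curve $P_+(iy)$, with $y>0$ or $y<0$, lies outside $\overline{A_-}$ for large $|y|$ and never meets $\partial A_-$. It therefore avoids $\overline{A_-}$ altogether. The same holds with the two signs exchanged. The bounded open set $A_+\cap A_-$ then has no boundary point other than 0, so it is empty. Imaginary roots correspond to crossings, so the only one is $\lambda=0$ at $q=0$. That root is simple because $1+\tau I>0$, by result B below.

At a transversal crossing, implicit differentiation of Eq. (7) gives

$$\tau\,\frac{d\operatorname{Re}\lambda}{dq}=-\frac{2\operatorname{Im}(\overline{P_+'}P_-')}{|P_+'+P_-'|^2}\neq0 .$$

A growing root thus exists on one side of $q_j$, which finishes (b). As $q$ decreases through $q_j$, this root changes $m(q)$ by $\chi_j$. Transversal crossings are isolated, and $m(q)=0$ for large $q$, so Eq. (9) follows. This last step is the standard D-subdivision argument [10].

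### B. A necessary condition

**Result B.** *If a wave on the line has no growing mode and $W\not\equiv0$, then $1+\tau I>0$ and*

$$(1+\tau I)^2-\tau^2J^2>1 .\tag{10}$$

*In particular $I>0$.*

We use Lavrentiev's theorem [11]. For a simply connected plane domain $B$, let $R(B,w)$ be the conformal radius at $w\in B$. This is the modulus of the derivative at 0 of a conformal map of the unit disk onto $B$ that sends 0 to $w$. The theorem states that two disjoint such domains satisfy

$$R(B_+,w_+)\,R(B_-,w_-)\le|w_+-w_-|^2 ,\tag{11}$$

with equality only if they are complementary half-planes.

By result A, the unbounded domains $A_\pm$ are disjoint. Working on the Riemann sphere, let $B_+$ be the component of the complement of $\overline{A_-}$ that contains $A_+$. Let $B_-$ be the component of the complement of $\overline{B_+}$ that contains $A_-$. Each is a component of the complement of a connected compact set containing $\infty$. Hence $B_\pm$ are disjoint, simply connected plane domains.

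The origin lies in the closure of both $A_+$ and $A_-$, so it belongs to neither. It follows that $P_\pm(r)>0$ for all $r>0$. For $w>0$, let $r_\pm(w)$ be the smallest positive solution of $P_\pm(r)=w$. These functions are increasing. Outside a countable set of $w$ they have derivatives $1/P_\pm'(r_\pm)>0$.

The conformal radius of $\mathbb C_+$ at $r$ is $2r$, so the Schwarz lemma gives

$$2r_\pm P_\pm'(r_\pm)\le R(B_\pm,\pm w).$$

Applying Eq. (11) at the points $w$ and $-w$, we obtain

$$r_+P_+'(r_+)\;r_-P_-'(r_-)\le w^2 .\tag{12}$$

The inequality of arithmetic and geometric means then yields, for almost every $w$,

$$w\frac{d}{dw}\ln(r_+r_-)=\frac{w}{r_+P_+'(r_+)}+\frac{w}{r_-P_-'(r_-)}\ge2 .$$

The increment of an increasing function is at least the integral of its derivative. Hence $r_+r_-/w^2$ is nondecreasing. It tends to 1 as $w\to\infty$, so $w^2/(r_+r_-)\ge1$ for all $w$. As $w\to0$ we have $w/r_\pm\to P_\pm'(0)\ge0$, and therefore

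$$P_+'(0)\,P_-'(0)\ge1 .$$

Equality would make $r_+r_-/w^2$ constant, forcing equality in the Schwarz lemma and in Eq. (11). Each $P_\pm$ would then map $\mathbb C_+$ conformally onto a half-plane, and so would be a Möbius map. Since $P_\pm-s$ is bounded and $P_\pm(0)=0$, this means $P_\pm(s)=s$, that is, $W\equiv0$. The inequality is therefore strict. Finally $P_\pm'(0)=1+\tau I\pm\tau J$, and both numbers are positive. This proves result B.

Equation (10) involves only the slopes of the dispersion relation. It shows that a stable wave has $0<\partial\Omega/\partial\omega<1$, and that its group velocity $J/(1+\tau I)$ is smaller in magnitude than the signal speed. Bounds on transport from univalence and causality are known in relativistic hydrodynamics [12], and they are similar in spirit.

If Eq. (10) fails, an open interval of $q$ is unstable. The wave is then unstable on every sufficiently long ring that carries it with the same kernel.

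The restriction on the ring length cannot be dropped for general $h$. On the ring of period 2, take

$$W=\sin\pi z+6\sin2\pi z+\tau\left(\tfrac12+\tfrac32\cos\pi z-20\cos2\pi z\right).$$

To realize this $W$, choose a smooth, periodic, even $G>0$ with $\int W/G=0$. This is possible because the even part of $W$ changes sign. Then set $h'(\pi z)=W/G$, $k=1$ and $\Omega=0$.

For small $\tau$, Eq. (5) shows that any root with $\operatorname{Re}\lambda\ge0$ must satisfy, uniformly in $n$,

$$\operatorname{Re}\lambda=-\int W(1-\cos\pi nz)+\tau\int W\sin\pi nz\int|z|W\sin\pi nz+O(\tau^2).$$

The right side is $-\tau c_n+O(\tau^2)$, with

$$c_1=\frac{32}{3\pi^2}-1,\qquad c_2=3+\frac{32}{3\pi^2},\qquad c_n=1\quad(n\ge3).$$

All of these are positive, so no such root exists for $n\ne0$. For $n=0$ we have $f=\lambda[1+O(\tau)]$. The wave is thus stable for small $\tau$, although $I=\tau(\tfrac12-6/\pi^2)<0$.

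## IV. THE STABILITY DIAGRAM AT LONG DELAYS

We now specialize to the ring (2). By reflection symmetry we take $k\ge0$. Put $G_1=G(1)$ and

$$g(s)=\int_0^1Ge^{-sz}dz=\frac{G_0-G_1e^{-s}}{\kappa+s},\qquad g(iu)=C(u)-iS(u).\tag{13}$$

For $\operatorname{Re}s\ge0$ we have $|g|\le1/2$, and both $g$ and $g'$ are $O(1/|s|)$ at infinity. With the detuning $\delta=\Omega\tau-\pi k$ and with $\sigma=\Omega\tau+\pi k$, Eqs. (3) and (5) become

$$\omega=\Omega+S(\delta)+S(\sigma),\qquad f=\lambda+F_\sigma(s_+)+F_\delta(s_-),\tag{14}$$

where

$$F_b(s)=C(b)-\tfrac12g(s+ib)-\tfrac12g(s-ib).$$

Moreover $W_0=C(\delta)+C(\sigma)$ and $I=S'(\delta)+S'(\sigma)$. We define

$$\delta_*(\kappa)=\text{the smallest }\delta>0\text{ at which }C(\delta)=\tfrac14\text{ or }C''(\delta)=0 .\tag{15}$$

Two properties of this number are proved in the Appendix:

$$|\delta|<\delta_*\ \Rightarrow\ D_\delta(y)\equiv\operatorname{Re}F_\delta(iy)=\int_0^1G\cos\delta z\,(1-\cos yz)\,dz>0\quad(y\ne0),\tag{16}$$

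$$|\delta|>\delta_*\ \Rightarrow\ C(\delta)<\tfrac14\ \text{ or }\ C''(\delta)>0 .\tag{17}$$

Equation (16) and result A(b) immediately give a closed-form sufficient condition, valid at any delay: a wave is stable if $|\Omega|\tau+\pi k<\delta_*$.

Equation (16) also implies, with continuity at the end points, that

$$S'(\delta)=\frac2\pi\int_0^\infty\frac{D_\delta(y)}{y^2}\,dy>0\qquad\text{for }|\delta|\le\delta_* .$$

**Result C.** *Fix $\kappa\ge0$. Consider phase-locked states with $\tau\to\infty$, $\Omega\to\Omega_0\in(0,\infty)$ and $\delta\to\delta_0\in[-\infty,\infty]$.*

*(a) If $|\delta_0|>\delta_*$, they are eventually unstable.*

*(b) If $|\delta_0|<\delta_*$, define for each integer $j$*

$$E_j(s)=i\Omega_0+F_{\delta_0}(s)-\tfrac12g(s-i\delta_0+2\pi ij).\tag{18}$$

*The states are eventually unstable if some $E_j$ has a zero with $\operatorname{Re}s>0$. They are eventually stable if no $E_j$ has a zero with $\operatorname{Re}s\ge0$. The latter is always the case when $\Omega_0\ge0.544$.*

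Reducing the spectrum to limiting problems follows the general approach to long delays of Ref. [13]. Here the winding number and the critical mode number both grow with the delay. We pass to subsequences freely below.

### A. Instability

By Hurwitz's theorem, it suffices to find modes along which $f$, possibly rescaled, converges to a non-constant function with a zero in $\mathbb C_+$.

For the instability in (b), take $n=k+j$. Then $s_+-i\sigma=s_--i\delta+2\pi ij$ and $\lambda\to i\Omega_0$ at fixed $s_-$. Thus $f\to E_j(s_-)$.

For (a), first let $C(\delta_0)\ge1/4$, so that $C''(\delta_0)>0$ by Eq. (17). Then $D_{\delta_0}(y)<0$ for small $y\ne0$, whereas $F_{\delta_0}(+\infty)=C(\delta_0)>0$. The connected open set $F_{\delta_0}(\mathbb C_+)$ therefore contains a point $-i\theta$ with $\theta$ real and $|\theta|\ne0,\Omega_0$. Choose $n$ with $\pi n/\tau\to\theta$. Then $|s_+\pm i\sigma|\to\infty$, and $f\to i\theta+F_{\delta_0}(s_-)$, which has a zero in $\mathbb C_+$.

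Next let $C(\delta_0)<1/4$, with the convention $C(\pm\infty)=0$. We may assume $W_0\ge0$, and we note that $W_0\to C(\delta_0)$. Take $n$ to be the integer nearest to $\sigma/\pi$, and put $\xi=\pi n-\sigma$ and $\mu=\lambda\tau$. For $|\mu|\le\Omega\tau/2$,

$$f=\frac\mu\tau+W_0-\tfrac12g(\mu+i\xi)-\tfrac12g(\mu-i\xi-2\pi ik)+O(1/\tau).\tag{19}$$

If $C(\delta_0)>0$, then $\delta_0$ is finite and $k\to\infty$. The limit of Eq. (19) is $C(\delta_0)-\frac12g(\mu+i\xi_0)$, where $\xi_0=\lim\xi$. It has a zero in $\mathbb C_+$, because $g$ falls from $1/2$ to $0$ along the positive real axis.

If $W_0\to0$, define $L>0$ by $L^2/\tau+LW_0=1$, so that $L\to\infty$ and $L\le\sqrt\tau$. With $\mu=L\zeta$ and $c=G_0/2$,

$$Lf\to\mathcal R(\zeta)=(1-w)\zeta+w-\frac c\zeta-\frac{c}{\zeta-i\eta}.$$

Here $w=\lim LW_0\in[0,1]$ and $\eta=\lim2\pi k/L$. The last term is absent if $\eta=\infty$.

- If $w>0$, then $\operatorname{Re}\mathcal R=w$ on the imaginary axis. Were $\mathcal R$ free of zeros in $\mathbb C_+$, the function $1/\mathcal R$ would be bounded and analytic there, with non-negative real part. This contradicts $\operatorname{Re}\mathcal R\to-\infty$ as $\zeta\downarrow0$.
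- If $w=0$ and $\eta=\infty$, then $\zeta=\sqrt c$ is a zero.
- If $w=0$ and $\eta$ is finite, the substitution $\zeta=i\nu$ gives the real cubic $\nu^2(\nu-\eta)+c(2\nu-\eta)=0$. Its discriminant $-c(4\eta^4-13c\eta^2+32c^2)$ is negative. One root therefore has $\operatorname{Im}\nu<0$, so that $\operatorname{Re}\zeta>0$.

This proves (a).

### B. Stability

Let $|\delta_0|<\delta_*$, and assume that no $E_j$ vanishes for $\operatorname{Re}s\ge0$. Suppose that roots with $\operatorname{Re}\lambda\ge0$, other than the trivial one, occur along a subsequence. By conjugation we may take $\operatorname{Im}s_+\ge0$, so $g(s_++i\sigma)\to0$. There are three cases.

(i) If $|s_-|\to\infty$, then $\operatorname{Re}f\ge C(\delta_0)-\frac14-o(1)>0$, which is impossible.

(ii) If $s_-$ and $s_+-i\sigma$ are bounded, then $j=n-k$ is bounded. In the limit we obtain a zero of some $E_j$, contrary to the assumption.

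(iii) If $s_-\to s_0$ and $|s_+-i\sigma|\to\infty$, then $F_\sigma(s_+)\to0$, so $\operatorname{Re}F_{\delta_0}(s_0)\le0$. Equation (16) and the minimum principle force $s_0=0$. Hence $\lambda\to0$ and $s_+=o(\sigma)$.

Case (iii) needs a finer estimate, which uses the periodicity of the ring in the form $e^{-s_+}=e^{-s_-}$. Equation (13) then gives

$$F_\sigma(s_+)=O\big(|s_-|/\sigma+|s_+|/\sigma^2\big).$$

Inserting this in $s_++s_-=2\tau\lambda=-2\tau[F_\sigma(s_+)+F_\delta(s_-)]$, and using $\tau=O(\sigma)$, we find $|s_+|=O(\sigma|s_-|)$.

Write $s_\pm=r+iy_\pm$. The quantity $2D_\sigma(y_+)$ equals the second difference $2C(\sigma)-C(\sigma+y_+)-C(\sigma-y_+)$. Here $C(u)=\operatorname{Re}[(G_0-G_1e^{-iu})b(u)]$ with $b(u)=1/(\kappa+iu)$. Put $b_\pm=b(\sigma\pm y_+)$. Since $e^{iy_+}=e^{iy_-}$, the second difference of $e^{-iu}b(u)$ is

$$e^{-i\sigma}\big[(2b(\sigma)-b_+-b_-)+(1-\cos y_-)(b_++b_-)+i\sin y_-\,(b_+-b_-)\big].$$

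The second difference of $b$ itself is the first term in the bracket. Therefore

$$D_\sigma(y_+)=O\!\left(\frac{y_+^2}{\sigma^3}+\frac{y_-^2}{\sigma}+\frac{|y_+y_-|}{\sigma^2}\right)=O\!\left(\frac{|s_-|^2}{\sigma}\right).$$

As $F_\sigma'=O(1/\sigma)$ in this region, $\operatorname{Re}F_\sigma(s_+)=O[(r+|s_-|^2)/\sigma]$. On the other hand, Taylor expansion gives

$$\operatorname{Re}F_\delta(s_-)=S'(\delta)\,r+\tfrac12|C''(\delta)|(y_-^2-r^2)+O(|s_-|^3)\ge c_0\,(r+|s_-|^2),$$

with a fixed $c_0>0$. Thus $\operatorname{Re}f>0$ unless $s_-=0$, and in that case $s_+=0$ as well. This is the trivial root, which is simple because $I\to S'(\delta_0)>0$. Stability follows.

It remains to check the bound on $\Omega_0$. For $r\ge0$, the weight $Ge^{-rz}$ on $[0,1]$ is non-increasing and has mass at most $1/2$. It is therefore a positive superposition of indicator functions of intervals $[0,\ell]$, which gives

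$$|\operatorname{Im}g(s)|\le\tfrac12\max_{t>0}\frac{1-\cos t}{t}<0.3624\qquad(\operatorname{Re}s\ge0).\tag{20}$$

Each $E_j$ contains three terms of the form $g/2$. Hence $\operatorname{Im}E_j>\Omega_0-0.5436$, and result C is proved.

### C. Consequences and limiting cases

Fix $\omega\ge0.91$. Equations (14) and (20) first give $\Omega>0.18$ for every phase-locked state. Then $\sigma\to\infty$ and $S(\sigma)\to0$, so that $\Omega>0.544$ for large $\tau$. Result C thus applies to all states. For each $\varepsilon>0$ and all sufficiently large $\tau$,

$$|\Omega\tau-\pi k|\le\delta_*-\varepsilon\ \Rightarrow\ \text{stable},\qquad|\Omega\tau-\pi k|\ge\delta_*+\varepsilon\ \Rightarrow\ \text{unstable}.\tag{21}$$

Since $S'>0$ on the closed band, all these stable waves have $I>0$. The heuristic condition is therefore valid on the ring in this regime, but its boundary is never reached.

To count the waves, write the dispersion relation as

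$$\omega\tau-\pi k=\delta+\tau S(\delta)+\tau S(\delta+2\pi k).$$

For $\delta$ in or near the band, the last term is $O(1)$, and the right side has slope $\tau[S'(\delta)+o(1)]>0$. An interval $[\delta_1,\delta_2]$ there contains $\tau[S(\delta_2)-S(\delta_1)]/\pi+O(1)$ states, one for each admissible $k$. The number of stable waves, not counting mirror images, is consequently

$$\mathcal N=\frac{2S(\delta_*)}{\pi}\,\tau+o(\tau).\tag{22}$$

Linear growth of multistability is familiar in systems with a single delay [14]. Equation (22) gives its exact rate in the present model.

The same count near $\delta=0$ produces stable waves at all large $\tau$ whenever $\omega\ge0.55$. For each such $\omega$ and each $\kappa$, the forbidden regions of Ref. [5] are confined to bounded delays.

For global coupling, $C=\sin\delta/(2\delta)$. The band edge solves $\sin\delta_*/\delta_*=1/2$, so $\delta_*\approx1.895$ and $\mathcal N\approx0.22\,\tau$. The heuristic condition would allow $|\delta|<2.33$ and infinitely many further windows. The edge is set by short perturbations with $n\approx2k$, since the long-wave condition $C''<0$ persists up to $\delta\approx2.08$.

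In the local limit $\kappa\to\infty$, we have $C(\kappa u)\to1/[2(1+u^2)]$. The long-wave condition now fails first. We obtain $\delta_*/\kappa\to1/\sqrt3$, and the coefficient in Eq. (22) tends to $\sqrt3/(4\pi)$.

Some lower bound on $\Omega_0$ is necessary. At $\delta_0=0$, the equation $E_0=0$ reads $g(s)=(1+2i\Omega_0)/3$. Let $u_0$ be the unique positive root of $C=1/3$. The set $g(\mathbb C_+)$ contains $1/3$, and its boundary can meet the vertical line through that point only at $1/3\pm iS(u_0)$. The center of the band is therefore unstable to the mode $n=k$ when $\Omega_0<\frac32S(u_0)$. For global coupling this bound is about $0.46$.

## V. CONCLUSIONS

Separating the two directions of signal propagation reduces the stability problem for traveling waves to the geometry of two curves. This replaces a mode-by-mode search for roots by an exact criterion, and it supplies sufficient conditions even though the instabilities are oscillatory. On the line, stability implies the inequality (10) for every kernel and coupling function, and the heuristic condition of Sethia and Sen is a consequence. On their ring, the long-delay diagram is given by Eqs. (15), (18) and (21), and the number of stable waves by Eq. (22).

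We have not proved the heuristic condition for the particular ring (2) at every finite delay. The example in Sec. III B shows that such a proof must use the specific form of the coupling. Result C gives no explicit value of the delay beyond which it applies. The breather states reported in Ref. [5] lie outside our linear analysis.

## APPENDIX: PROOF OF EQS. (16) AND (17)

By symmetry take $\delta\ge0$ and $y>0$. Write $V(\delta)=-C''(\delta)=\int_0^1z^2G\cos\delta z\,dz$.

*Step 1: $C'(u)<0$ wherever $u>0$ and $C(u)\ge1/4$.* For $u\le\pi$ this follows from $C'=-\int_0^1zG\sin uz\,dz$. For $u>\pi$, the second mean value theorem gives $C\le G_0/u\le(1+\kappa)/(2u)$, so $\kappa>0.57$. Differentiating $(\kappa^2+u^2)C=\kappa G_0+G_1(u\sin u-\kappa\cos u)$, and using $G_1\le1/(2+\kappa)$, we get

$$(\kappa^2+u^2)C'\le-\frac u2+\frac{u}{2+\kappa}\sqrt{1+\frac{(1+\kappa)^2}{\pi^2}}<0 .$$

Thus $C$ decreases to $1/4$ at a point $\delta_S$ and stays below $1/4$ afterwards.

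Since $2D_\delta(y)=2C(\delta)-C(y+\delta)-C(y-\delta)$, this proves Eq. (16) for $y\ge2\delta$. It remains to show, for $0<\delta\le\delta_S$, that

- (α) $V>0$ implies $D_\delta(y)>0$ for $y<2\delta$;
- (β) $V=0$ implies $V'<0$.

Statement (α) completes Eq. (16). Statement (β) shows that $V$ has at most one zero in $(0,\delta_S]$ and is negative beyond it, which gives Eq. (17).

*Step 2: $\delta\le3\pi/2$.* Let $\varphi(t)=(1-\cos t)/t^2$ and $z_0=\pi/(2\delta)$. The function $\varphi$ decreases on $[0,\pi]$ and is at most $\varphi(\pi)$ beyond $\pi$. Since $yz_0<\pi$ and $3z_0\ge1$, we have $[\varphi(yz)-\varphi(yz_0)]\cos\delta z\ge0$ on $[0,1]$. Hence $D_\delta(y)\ge y^2\varphi(yz_0)V$, which proves (α).

At a zero of $V$ we have $\delta>\pi/2$, and integration by parts gives

$$\delta V'=G_1\cos\delta+\kappa\int_0^1(z-z_0)z^2G\cos\delta z\,dz .$$

Both terms are non-positive. They vanish together only for $\kappa=0$ and $\delta=3\pi/2$, which lies beyond $\delta_S$. This proves (β).

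*Step 3: $3\pi/2<\delta\le\delta_S$.* For $\kappa\le4.5$ we have $C(3\pi/2)\le G_0/(3\pi)<1/4$, so here $\kappa>4.5$. Put $p=\kappa+i\delta$. Using $G_0=\kappa/2+G_1$, we find

$$\frac14\le C(\delta)\le\frac{\kappa^2}{2|p|^2}+\frac{2G_1}{|p|}<\frac{\kappa^2}{2|p|^2}+0.008 .$$

Therefore $|p|<1.44\kappa$ and $\arg p<0.81$. Direct integration gives

$$D_\delta(y)=G_0y^2\operatorname{Re}\frac{1-\rho(y)}{p(p^2+y^2)},\qquad\rho(y)=e^{-p}\Big[1+p\frac{\sin y}{y}+p^2\varphi(y)\Big],$$

and $|\rho|\le e^{-\kappa}(1+|p|+|p|^2/2)<0.32$. The angle

$$\psi(y)=\arg p+\arg(p^2+y^2)-\arg[1-\rho(y)]$$

thus lies in $(-0.33,2.8)$. So $D_\delta(y)$ has the sign of $\pi/2-\psi(y)$, and $V$ has the sign of $\pi/2-\psi(0)$.

Suppose $V\ge0$. Then $3\arg p\le\pi/2+0.33$, which implies $\kappa>6.4$, $|p|<1.25\kappa$ and $|\rho|<0.07$. Repeating the argument with this bound on $\rho$ gives $\delta<0.61\kappa$, $\kappa>7.7$ and $|p|^2<1.373\kappa^2$.

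For $y<2\delta$ we then have $|p^2+y^2|<2.87\kappa^2$. Bounding an angle below by its sine,

$$\arg p^2-\arg(p^2+y^2)\ge\frac{2\kappa\delta\,y^2}{|p|^2|p^2+y^2|}>\frac{2.3\,y^2}{\kappa^3}.$$

The change in $\arg(1-\rho)$ between $0$ and $y$ is at most

$$\frac{e^{-\kappa}}{0.93}\Big(\frac{|p|}6+\frac{|p|^2}{24}\Big)y^2<\frac{1.2\,y^2}{\kappa^3}.$$

Hence $\psi(y)<\psi(0)\le\pi/2$, which proves (α). Finally, $d\rho(0)/dp=-p^2e^{-p}/2$, so

$$\frac{\partial\psi(0)}{\partial\delta}\ge\frac{3\kappa}{|p|^2}-\frac{|p|^2e^{-\kappa}}{1.86}>\frac{2.1}{\kappa}-0.74\,\kappa^2e^{-\kappa}>0 ,$$

which proves (β).
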